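\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\av}[2]{\lVert #1\rVert_{\underline{L}^{2}(#2)}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title[Double phase problems at nearly linear growth]{A short proof of regularity for bounded minimizers\\ of double phase problems at nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 49N60}
\keywords{Regularity, nonuniform ellipticity, $\mu$-ellipticity, obstacle problems}

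\begin{document}

\begin{abstract}
De Filippis, De Filippis \& Piccinini proved gradient H\"older continuity for bounded minimizers of nearly linear double phase integrals when $q<1+\alpha$. We obtain their theorem from De Giorgi's sup estimate and a telescoping sum, and extend it to $C^{1,\beta}$ obstacles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\noindent This paper gives a short route to Schauder estimates for nonuniformly elliptic integrals modelled on
\begin{equation}\label{model}
\mathcal{L}(w;\Omega):=\int_{\Omega}|Dw|\log(1+|Dw|)+a(x)|Dw|^{q}\dx,
\end{equation}
where $\Omega\subset\R^{n}$ is open, $n\ge2$, and
\begin{equation}\label{qa}
0\le a\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1],\qquad 1<q<1+\alpha.
\end{equation}
The result in question is due to De Filippis, De Filippis \& Piccinini \cite{ddp}. For the model it takes the following form.

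\begin{theorem}\label{t1}
Assume \eqref{qa}. Every local minimizer $u\in W^{1,1}_{\loc}(\Omega)\cap L^{\infty}_{\loc}(\Omega)$ of $\mathcal{L}$ has locally H\"older continuous gradient. For balls $\tilde B\Subset B\subset 2B\Subset\Omega$ of radius less than one,
\[
\nr{Du}_{L^{\infty}(\tilde B)}\le c\big(n,q,\alpha,\nr{a}_{C^{0,\alpha}(2B)},\nr{u}_{L^{\infty}(2B)},\dist(\tilde B,\partial B)\big).
\]
\end{theorem}

\noindent The main theorem of \cite{ddp} concerns obstacle problems for
\begin{equation}\label{general}
\mathcal{H}(w;\Omega):=\int_{\Omega}L(Dw)+a(x)(s^{2}+|Dw|^{2})^{q/2}\dx,\qquad s\in[0,1],
\end{equation}
where $L$ is a $\mu$-elliptic integrand of nearly linear growth, not necessarily radial. We prove it in a somewhat stronger form. The assumptions and the list $\data(2B)$ are spelled out in Section \ref{pre}.

\begin{theorem}\label{t2}
Assume \eqref{qa}, \eqref{assL} and \eqref{assg}, with
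\begin{equation}\label{mumax}
1\le\mu\le\mu_{\max}:=1+\frac{1+\alpha-q}{2(n+2)}.
\end{equation}
Let $\psi\in C^{1,\beta}_{\loc}(\Omega)$, $\beta\in(0,1]$, and let $u\in K^{\psi}_{\loc}(\Omega)\cap L^{\infty}_{\loc}(\Omega)$ be a constrained local minimizer of $\mathcal{H}$. Then $Du$ is locally H\"older continuous. For balls $\tilde B\Subset B\subset 2B\Subset\Omega$ of radius less than one,
\begin{equation}\label{main}
\nr{Du}_{L^{\infty}(\tilde B)}+[Du]_{0,\beta_{*};\tilde B}\le c,
\end{equation}
where $c$ and $\beta_{*}\in(0,1)$ depend only on $\data(2B)$ and $\dist(\tilde B,\partial B)$.
\end{theorem}

\noindent Theorem \ref{t2} contains \cite[Theorem 2]{ddp}. That statement asserts the existence of some threshold $\mu_{\max}(n,q,\alpha)>1$. It bounds $\nr{Du}_{L^{\infty}(\tilde B)}$ by $c\mathcal{H}(u;B)^{b}+c$, with $c$ depending on $\nr{u}_{L^\infty(2B)}$ as it does here, and \eqref{main} shows that the energy term can be dropped. Its obstacles satisfy $\psi\in W^{1,\infty}_{\loc}\cap W^{2,1}_{\loc}$ and $|D\psi|^{q-2}D^{2}\psi\in L^{\infty}_{\loc}$; as $q<2$, they belong to $C^{1,1}_{\loc}$. Whether this assumption on $\psi$ can be weakened is asked in \cite[Remark 2.1]{ddp}.

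Let us recall the background. Autonomous integrals of nearly linear growth, with or without obstacles, were treated by Fuchs \& Mingione \cite{fm}. For the integrand $|z|^{p}+a(x)|z|^{q}$ with $p>1$, bounded minimizers are regular when $q\le p+\alpha$, by the work of Colombo \& Mingione \cite{cm} and Baroni, Colombo \& Mingione \cite{bcm}. There, freezing the coefficient produces a uniformly elliptic problem. This is not so for \eqref{model}, whose ellipticity ratio grows like $\log|z|$ on $\{a=0\}$. De Filippis \& Mingione \cite{dm1,dm3} developed a Schauder theory for unbounded ellipticity ratios, based on fractional Caccioppoli inequalities and nonlinear potentials, and in \cite{dm2} they covered \eqref{model} for $q<1+\alpha/n$ without assuming boundedness. De Filippis, De Filippis \& H\"ast\"o \cite{ddh} have since carried that method to vectorial problems with more general structure; see \cite{survey} for a survey. The range \eqref{qa} was reached in \cite{ddp}, which also shows, by adapting the fractal examples of Balci, Diening \& Surnachev \cite{bds}, that regularity fails for $q>1+\alpha$. We do not revisit those examples, nor the explicit H\"older exponents deduced in \cite{ddp} for $s>0$.

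The proof in \cite{ddp} is the only one we know for the range \eqref{qa}. It first runs a fractional Moser iteration in Besov spaces to estimate $Du$ in every $L^{p}$. It then combines Lipschitz estimates for nonuniformly elliptic frozen problems, a fractional Caccioppoli inequality on level sets, and a nonlinear potential iteration. None of these steps is needed below. The only nonelementary result we quote is Lieberman's theorem on uniformly elliptic equations, and its constants do not enter the Lipschitz bound.

\subsection{Technical novelties}
Suppose that $|Du|\le M$ near $x_{0}$, with $M$ large. We show that $|Du(x_{0})|\le M/2$, using three observations.
\begin{itemize}
\item \emph{Truncation levels telescope.} Let $v_{j}$ solve the frozen problem on the $j$-th dyadic ball around $x_{0}$, with boundary values $u$. Apply De Giorgi's sup estimate to a derivative $D_{e}v_{j}$, truncated at a level that already bounds $D_{e}v_{j-1}$. The truncated function is at most $|Dv_{j}-Dv_{j-1}|$, so the level rises only by a multiple of two comparison errors. Summing gives a pointwise gradient bound (Proposition \ref{tele}). No decay of oscillation is used, and the ellipticity ratio enters just once, with the power $n/4$.
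\item \emph{A choice of scale replaces higher integrability.} Up to small powers of $M$, boundedness of $u$ makes the quadratic mean of $|Du|/M$ on $B_{r}$ at most $(rM)^{-1/2}$, while freezing causes a relative error $r^{\alpha}M^{q-1}$. Both are small if $M^{-1}\ll r\ll M^{-(q-1)/\alpha}$. Such radii exist exactly when $q<1+\alpha$.
\item \emph{The frozen problem can be quadratic and unconstrained.} Since $|Du|\le M$, we may change the frozen integrand on $\{|z|>M\}$ to make it uniformly convex. No preliminary gradient bound for $v_{j}$ is then required. By comparison with affine functions, on a ball of radius $\varrho$ the frozen solution falls below the obstacle by at most $c\varrho^{1+\beta}$, and adding a small bump makes it admissible.
\end{itemize}

Several ingredients are borrowed. Raising levels along dyadic balls goes back to Kilpel\"ainen \& Mal\'y \cite{km} and, for gradients, to Mingione \cite{min}. Summing dyadic comparison errors is familiar from Trudinger \& Wang \cite{tw}, Wang \cite{wang} and Duzaar \& Mingione \cite{dum}. Tracking powers of $\nr{Du}_{L^{\infty}}$ and absorbing them at the end is the strategy of \cite{bm,dm1,dm2,ddp}. Truncating derivatives to avoid a region of bad ellipticity is standard, see for instance \cite{cf}, and the power $n/4$ is classical \cite{tru}. Sections \ref{lav}, \ref{holder} and \ref{approx} are streamlined versions of the corresponding steps of \cite{ddp}. Our contribution is the proof of the Lipschitz bound outlined above.

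\subsubsection*{Outline of the paper}
Section \ref{pre} fixes notation and assumptions, and Section \ref{lav} treats approximation in energy. Section \ref{sectele} contains the telescoping argument. Section \ref{schauder} derives a priori estimates from it, and Section \ref{approx} proves Theorems \ref{t1}--\ref{t2}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
The letter $c$ denotes a constant, at least one, that may change from line to line. The ball $2B$ is concentric with $B$ and has twice its radius. Suprema are essential suprema, $\partial$ denotes differentiation in the gradient variable $z$, and $D_{e}$ is the derivative in direction $e$. Symmetric matrices are compared as quadratic forms. We write $(f)_{B}$ for the mean of $f$ on $B$, $[f]_{0,\alpha;B}$ for its H\"older seminorm, and
\[
\av{f}{B}:=\Big(\frac{1}{|B|}\int_{B}|f|^{2}\dx\Big)^{1/2},\qquad \ell_{s}(z):=(s^{2}+|z|^{2})^{1/2}.
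\]
The integrand of \eqref{general} is $H(x,z):=L(z)+a(x)\ell_{s}(z)^{q}$. By $\phi_{\varepsilon}$ we denote standard radial mollifiers supported in $B_{\varepsilon}(0)$. Throughout,
\begin{equation}\label{gd}
\gamma:=1+\alpha-q\in(0,1),\qquad \delta:=\frac{\gamma}{2(n+2)},\qquad \theta:=\min\Big\{\alpha,\frac{\beta}{2}\Big\},
\end{equation}
and
\[
\data(2B):=\big(n,\Lambda,g,q,\alpha,\beta,\nr{a}_{C^{0,\alpha}(2B)},[D\psi]_{0,\beta;2B},\nr{u}_{L^{\infty}(2B)}\big).
\]

\subsection{Uniformly elliptic equations}
The following is a special case of Lieberman's theorem \cite[Theorem 1.7]{lie}; see also \cite{ant} for a recent treatment.

\begin{lemma}\label{lieb}
Let $\nu\in(0,1)$, and let $h\in C^{1}(0,\infty)$ be positive, with $h(1)=1$ and $\nu\le th'(t)/h(t)\le1$. Let $A\in C^{1}(B_{1}\times\R^{n},\R^{n})$ satisfy $A(x,0)=0$ and
\begin{gather*}
\langle\partial A(x,z)\xi,\xi\rangle\ge\nu\frac{h(|z|)}{|z|}|\xi|^{2},\qquad |\partial A(x,z)|\le\frac{h(|z|)}{\nu|z|},\\
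|A(x,z)-A(y,z)|\le\nu^{-1}(1+h(|z|))|x-y|
\end{gather*}
for all $x,y\in B_1$, $z\ne0$ and $\xi\in\R^n$. If $v\in W^{1,2}(B_{1})$ is a weak solution of $-\diver A(x,Dv)=f$ and $\nr{v}_{L^{\infty}(B_{1})}+\nr{f}_{L^{\infty}(B_{1})}\le\nu^{-1}$, then $\nr{Dv}_{C^{0,\beta_{0}}(B_{1/2})}\le c$, with $c$ and $\beta_{0}\in(0,1)$ depending only on $n$ and $\nu$.
\end{lemma}

\subsection{Structural assumptions}
As in \cite{ddp}, the integrand $L\in C^{1}(\R^{n})\cap C^{2}(\R^{n}\setminus\{0\})$ satisfies, for $z\ne0$ and some $\Lambda,\mu\ge1$,
\begin{equation}\label{assL}
\begin{gathered}
\Lambda^{-1}|z|g(|z|)-\Lambda\le L(z)\le\Lambda|z|g(|z|)+\Lambda,\\
\Lambda^{-1}\ell_{1}(z)^{-\mu}I\le\partial^{2}L(z)\le\Lambda\big(1+g(|z|)\big)\ell_{1}(z)^{-1}I.
\end{gathered}
\end{equation}
Here $g\colon[0,\infty)\to[0,\infty)$ is continuous and
\begin{equation}\label{assg}
g\text{ is nondecreasing and unbounded},\qquad g(t)\le c(g,\omega)(1+t^{\omega})\ \text{ for all }\omega>0.
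\end{equation}
The convexity and concavity conditions on $g$ in \cite{ddp} are not needed. By \eqref{mumax} we have $\mu\le1+\delta$. Taking $\omega=\delta$ in \eqref{assg}, we find $\Lambda_{*}\equiv\Lambda_{*}(\Lambda,g,\delta)$ such that
\begin{equation}\label{eigL}
\Lambda_{*}^{-1}\ell_{1}(z)^{-1-\delta}I\le\partial^{2}L(z)\le\Lambda_{*}\ell_{1}(z)^{-1+\delta}I.
\end{equation}
In particular $L$ is strictly convex and $\partial L$ is Lipschitz. Since $\ell_{1}(z+y)/\ell_{1}(z)\in[1/2,2]$ for $|y|\le1$, after multiplying $\Lambda_{*}$ by $4$ we may assume that \eqref{eigL} also holds for every $L*\phi_{\varepsilon}$ with $\varepsilon\le1$. As $1<q<2$, for $s>0$ we have
\begin{equation}\label{eigq}
q(q-1)\ell_{s}(z)^{q-2}I\le\partial^{2}(\ell_{s}^{q})(z)\le q\ell_{s}(z)^{q-2}I,\qquad |\partial(\ell_{s}^{q})(z)|\le q|z|^{q-1}.
\end{equation}

Finally, $K^{\psi}_{\loc}(\Omega):=\{w\in W^{1,1}_{\loc}(\Omega)\colon w\ge\psi\text{ a.e.}\}$. A function $u$ in this class is a \emph{constrained local minimizer} of $\mathcal{H}$ if, for every ball $B\Subset\Omega$, we have $\mathcal{H}(u;B)<\infty$ and $\mathcal{H}(u;B)\le\mathcal{H}(w;B)$ for all $w\in u+W^{1,1}_{0}(B)$ with $w\ge\psi$. Omitting the constraint defines local minimizers.

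\section{Absence of Lavrentiev phenomenon}\label{lav}

\noindent Let $u$, $\psi$ and $B$ be as in Theorem \ref{t2}, and let $\varepsilon>0$ be smaller than the radius of $B$. We mollify all the ingredients, setting on $B$
\begin{equation}\label{moll}
\begin{gathered}
w_{\varepsilon}:=u*\phi_{\varepsilon},\qquad \psi_{\varepsilon}:=\psi*\phi_{\varepsilon},\qquad a_{\varepsilon}:=a*\phi_{\varepsilon}+[a]_{0,\alpha;2B}\,\varepsilon^{\alpha},\\
H_{\varepsilon}(x,z):=(L*\phi_{\varepsilon})(z)+a_{\varepsilon}(x)\ell_{s+\varepsilon}(z)^{q}+\varepsilon^{2}|z|^{2}.
\end{gathered}
\end{equation}
Then $w_{\varepsilon}\ge\psi_{\varepsilon}$, $|w_{\varepsilon}|\le\nr{u}_{L^{\infty}(2B)}$, and $w_{\varepsilon}\to u$ in $W^{1,1}(B)$. Moreover $H_{\varepsilon}\ge H$, because $a_{\varepsilon}\ge a$ and, by Jensen's inequality, $L*\phi_{\varepsilon}\ge L$. The next lemma follows the known argument of \cite{elm,bgs,ddp}.

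\begin{lemma}\label{nolav}
We have $\displaystyle\limsup_{\varepsilon\to0}\int_{B}H_{\varepsilon}(x,Dw_{\varepsilon})\dx\le\mathcal{H}(u;B)$.
\end{lemma}

\begin{proof}
Let $a^{-}_{\varepsilon}(x):=\inf_{B_{\varepsilon}(x)}a$. From $L*\phi_{\varepsilon}\le L+c\varepsilon^{2}$, $a_{\varepsilon}\le a^{-}_{\varepsilon}+c\varepsilon^{\alpha}$ and $\ell_{s+\varepsilon}^{q}\le\ell_{s}^{q}+c\varepsilon\ell_{1}^{q-1}$ we get
\[
H_{\varepsilon}(x,z)\le\big[L(z)+a^{-}_{\varepsilon}(x)\ell_{s}(z)^{q}\big]+c\varepsilon^{\alpha}\ell_{1}(z)^{q}+\varepsilon^{2}|z|^{2}.
\]
The bracket is convex in $z$ and is at most $H(y,z)$ for $y\in B_{\varepsilon}(x)$. Also $\ell_{1}(Dw_{\varepsilon})\le c/\varepsilon$, since $u$ is bounded. Jensen's inequality therefore gives
\[
H_{\varepsilon}(\cdot,Dw_{\varepsilon})\le H(\cdot,Du)*\phi_{\varepsilon}+c(\varepsilon^{\gamma}+\varepsilon)\ell_{1}(Dw_{\varepsilon})\qquad\text{in }B.
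\]
Integrate over $B$, recalling that $H(\cdot,Du)\in L^{1}(2B)$ and that $Dw_{\varepsilon}$ is bounded in $L^{1}(B)$.
\end{proof}

\section{A telescoping gradient bound}\label{sectele}

\noindent In this section $F\in C^{2}(\R^{n})$ has bounded Hessian and satisfies
\begin{equation}\label{F}
\partial^{2}F(z)\ge\lambda_{0}I\quad\text{for all }z,\qquad\quad \partial^{2}F(z)\le\mathcal{R}\lambda_{0}I\quad\text{for }|z|\ge k_{0},
\end{equation}
for some $\lambda_{0},k_{0}>0$ and $\mathcal{R}\ge1$. The size of $\partial^{2}F$ on $\{|z|<k_{0}\}$ will not enter the estimates. The \emph{$F$-replacement} of $u\in W^{1,2}(B_{\varrho})$ in $B_{\varrho}$ is the minimizer $v$ of $\int_{B_{\varrho}}F(Dv)\dx$ in $u+W^{1,2}_{0}(B_{\varrho})$. It solves
\begin{equation}\label{EL}
\int_{B_{\varrho}}\langle\partial F(Dv),D\varphi\rangle\dx=0\qquad\text{for all }\varphi\in W^{1,2}_{0}(B_{\varrho}).
\end{equation}
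Any affine function $P$ also solves \eqref{EL}. Subtracting the two equations and testing with $(P-v)_{+}$ or $(v-P)_{+}$ shows that, in $B_{\varrho}$,
\begin{equation}\label{affine}
u\ge P\ \Longrightarrow\ v\ge P,\qquad\quad u\le P\ \Longrightarrow\ v\le P.
\end{equation}
The next lemma is De Giorgi's sup estimate. We include the proof to exhibit the dependence on $\mathcal{R}$.

\begin{lemma}\label{dg}
Let $v\in W^{1,2}(B_{\varrho})$ solve \eqref{EL}. For every unit vector $e$ and every $k\ge k_{0}$,
\[
\sup_{B_{\varrho/2}}D_{e}v\le k+c(n)\mathcal{R}^{n/4}\av{(D_{e}v-k)_{+}}{B_{\varrho}}.
\]
\end{lemma}

\begin{proof}
By scaling, let $\varrho=1$. Difference quotients show that $w:=D_{e}v$ lies in $W^{1,2}_{\loc}(B_{1})$ and solves $\diver(\mathbb{A}Dw)=0$, where $\mathbb{A}:=\partial^{2}F(Dv)$. Let $\kappa\ge k_{0}$, $f:=(w-\kappa)_{+}$ and $\eta\in C^{1}_{c}(B_{1})$. Testing with $\eta^{2}f$ and using the symmetry of $\mathbb{A}$, we get
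\[
\int\langle\mathbb{A}D(\eta f),D(\eta f)\rangle\dx=\int f^{2}\langle\mathbb{A}D\eta,D\eta\rangle\dx.
\]
On $\{f>0\}$ we have $|Dv|\ge k_{0}$, so both bounds in \eqref{F} apply. Together with the embedding $W_{0}^{1,2n/(n+2)}\subset L^{2}$ and H\"older's inequality, this yields
\begin{equation}\label{cacc}
\int(\eta f)^{2}\dx\le c|\{\eta f\ne0\}|^{\frac{2}{n}}\int|D(\eta f)|^{2}\dx\le c\mathcal{R}|\{\eta f\ne0\}|^{\frac{2}{n}}\int f^{2}|D\eta|^{2}\dx.
\end{equation}
For $b>0$ and $i\ge0$ put
\[
\varrho_{i}:=\tfrac12+2^{-i-1},\qquad \kappa_{i}:=k+b(1-2^{-i}),\qquad Y_{i}:=b^{-2}\int_{B_{\varrho_{i}}}(w-\kappa_{i})_{+}^{2}\dx.
\]
In \eqref{cacc} take $\kappa=\kappa_{i+1}$ and $\eta\in C^{1}_{c}(B_{\varrho_{i}})$ with $\eta=1$ on $B_{\varrho_{i+1}}$ and $|D\eta|\le2^{i+3}$. By Chebyshev's inequality $|\{\eta f\ne0\}|\le4^{i+1}Y_{i}$, so
\[
Y_{i+1}\le c_{1}(n)\mathcal{R}\,16^{i}\,Y_{i}^{1+2/n}.
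\]
If $c_{1}\mathcal{R}Y_{0}^{2/n}\le4^{-n}$, induction gives $Y_{i}\le4^{-ni}Y_{0}\to0$, and hence $w\le k+b$ in $B_{1/2}$. This condition holds for every $b>(4^{n}c_{1}\mathcal{R})^{n/4}\nr{(w-k)_{+}}_{L^{2}(B_{1})}$.
\end{proof}

\noindent We come to the key step. The function $u$ in it need not solve any equation.

\begin{proposition}\label{tele}
Let $u\in C^{1}(\overline{B_{r}(x_{0})})$. For $j\ge0$ let $B^{j}:=B_{2^{-j}r}(x_{0})$, let $v_{j}$ be the $F$-replacement of $u$ in $B^{j}$, and set $E_{j}:=\av{Du-Dv_{j}}{B^{j}}$. Then
\[
|Du(x_{0})|\le k_{0}+c(n)\mathcal{R}^{n/4}\Big(\av{Du}{B_{r}(x_{0})}+\sum_{j\ge0}E_{j}\Big).
\]
\end{proposition}

\begin{proof}
We may assume that the series converges. Fix a unit vector $e$ and, starting from $k_{0}$, define
\[
k_{j+1}:=\max\Big\{k_{j},\ \sup_{B^{j+1}}D_{e}v_{j}\Big\}.
\]
Lemma \ref{dg} gives
\[
k_{j+1}-k_{j}\le c\mathcal{R}^{n/4}\av{(D_{e}v_{j}-k_{j})_{+}}{B^{j}}.
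\]
For $j=0$ the last norm is at most $\av{Du}{B^{0}}+E_{0}$. For $j\ge1$ we have $D_{e}v_{j-1}\le k_{j}$ in $B^{j}$, so the norm is at most
\[
\av{Dv_{j}-Dv_{j-1}}{B^{j}}\le E_{j}+2^{n/2}E_{j-1}.
\]
Summing over $j$ bounds $\sup_{j}k_{j}$ by the right-hand side of the claimed inequality. Finally $(D_{e}u)_{B^{j+1}}\le k_{j+1}+2^{n/2}E_{j}$, and letting $j\to\infty$ gives $D_{e}u(x_{0})\le\sup_{j}k_{j}$. Since $e$ is arbitrary, the claim follows.
\end{proof}

\section{Schauder estimates}\label{schauder}

\noindent Here we prove a priori estimates for the regularized problems built from \eqref{moll}. We drop the index $\varepsilon$, so that in this section only
\[
H(x,z)=L(z)+a(x)\ell_{s}(z)^{q}+\sigma|z|^{2},\qquad 0<s\le2,\quad 0<\sigma\le1,
\]
where $L\in C^{\infty}(\R^{n})$ satisfies \eqref{eigL}. The functions $a\ge0$ and $\psi$ are smooth on the closure of a ball $B$ of radius less than one. We consider $u\in W^{1,2}(B)$ with $u\ge\psi$ and
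\begin{equation}\label{vi}
\int_{B}\langle\partial H(x,Du),Dw-Du\rangle\dx\ge0\qquad\text{for all }w\in u+W^{1,2}_{0}(B),\ w\ge\psi,
\end{equation}
and we assume that
\begin{equation}\label{S}
\nr{u}_{L^{\infty}(B)}+\nr{a}_{C^{0,\alpha}(B)}+[D\psi]_{0,\beta;B}\le S.
\end{equation}
Subtracting a linear function from $L$ affects neither \eqref{eigL} nor \eqref{vi}, so we assume $\partial L(0)=0$. Then $\partial H(x,0)=0$. Unless stated otherwise, constants depend only on $\data_{*}:=(n,q,\alpha,\beta,\Lambda_{*},S)$. In particular they do not depend on $s$ or $\sigma$.

\subsection{Qualitative regularity}\label{qual}
It is classical that $u\in C^{1}(B)$. We recall the argument, which is of Lewy--Stampacchia type. The function $f:=-\diver\partial H(\cdot,D\psi)$ is bounded. Given $0\le\varphi\in C^{\infty}_{c}(B)$ and $t>0$, let $\varphi_{t}:=\min\{\varphi,(u-\psi)/t\}$. Taking $w=u-t\varphi_{t}$ in \eqref{vi} gives
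\[
\int_{B}\langle\partial H(x,Du)-\partial H(x,D\psi),D\varphi_{t}\rangle\dx\le\nr{f}_{L^{\infty}}\nr{\varphi}_{L^{1}}.
\]
On $\{u-\psi\le t\varphi\}$ the integrand is nonnegative by convexity, and elsewhere $D\varphi_{t}=D\varphi$. Discard the former set, let $t\to0$, and use that $Du=D\psi$ a.e.\ on $\{u=\psi\}$. This gives the upper bound in
\[
0\le\int_{B}\langle\partial H(x,Du),D\varphi\rangle\dx\le2\nr{f}_{L^{\infty}}\nr{\varphi}_{L^{1}},
\]
and the lower bound is \eqref{vi} with $w=u+\varphi$. Hence $\diver\partial H(\cdot,Du)\in L^{\infty}(B)$. Since $s,\sigma>0$ and $a$ is smooth, Lemma \ref{lieb} applies with $h(t)=t$ on every ball in $B$, after scaling. Thus $u\in C^{1}(B)$. No constant from this argument is used later.

\subsection{The frozen integrand and its eigenvalues}\label{frozen}
Let $M\ge1$ and put
\[
\lambda(x):=M^{-1-\delta}+a(x)M^{q-2}+\sigma.
\]
From \eqref{eigL} and \eqref{eigq} we read off, for $x\in B$,
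\begin{alignat}{2}
\partial^{2}H(x,z)&\ge c^{-1}\lambda(x)I&\qquad&\text{if }|z|\le5M,\label{low}\\
\partial^{2}H(x,z)&\le cM^{2\delta}\lambda(x)I&&\text{if }|z|\ge M/4,\label{up}\\
|\partial H(x,z)|&\le cM^{1+2\delta}\lambda(x)&&\text{if }|z|\le M.\label{stress}
\end{alignat}
For \eqref{stress} we used $|\partial L(z)|\le\Lambda_{*}\int_{0}^{M}t^{\delta-1}\,\mathrm{d}t\le cM^{\delta}$. To the level $M$ we attach the radius
\begin{equation}\label{r}
r\equiv r(M):=M^{2\gamma/3-1}\le M^{-1/3}.
\end{equation}
Since $\gamma=1+\alpha-q$ and $\alpha\le1$, it satisfies
\begin{equation}\label{window}
(rM)^{-1/2}=M^{-\gamma/3},\qquad\quad r^{\alpha}M^{q-1}=M^{2\alpha\gamma/3-\gamma}\le M^{-\gamma/3}.
\end{equation}
Let $B_{2r}(x_{0})\Subset B$. For $x\in B_{2r}(x_{0})$, by \eqref{window} and $\delta\le\gamma/3$,
\[
|\lambda(x)-\lambda(x_{0})|\le2Sr^{\alpha}M^{q-2}\le2SM^{-1-\delta}\le2S\min\{\lambda(x),\lambda(x_{0})\}.
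\]
Therefore
\begin{equation}\label{lam}
c^{-1}\lambda(x_{0})\le\lambda(x)\le c\lambda(x_{0})\qquad\text{in }B_{2r}(x_{0}).
\end{equation}

Next let $\Phi:=(|\cdot|-2)_{+}^{2}*\phi_{1}$. For $|z|>2$, the Hessian of $(|z|-2)^{2}$ has eigenvalues $2$ and $2-4/|z|$. Hence $0\le\partial^{2}\Phi\le2I$ everywhere, $\partial^{2}\Phi\ge I$ on $\{|z|\ge5\}$, and $\Phi=0$ on $\{|z|\le1\}$. Our frozen integrand is
\begin{equation}\label{defF}
F(z):=H(x_{0},z)+\lambda(x_{0})M^{2}\Phi(z/M).
\end{equation}
It is smooth, its Hessian is bounded because $s>0$, and $\partial F(z)=\partial H(x_{0},z)$ for $|z|\le M$. By \eqref{low} and \eqref{up}, it satisfies \eqref{F} with
\begin{equation}\label{param}
\lambda_{0}=\lambda(x_{0})/c,\qquad k_{0}=M/4,\qquad \mathcal{R}=cM^{2\delta}.
\end{equation}

\subsection{Energy and comparison estimates}
Each of the two quantities in Proposition \ref{tele} is controlled by one test function.

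\begin{lemma}\label{two}
Let $M\ge1$ and $r=r(M)$, and suppose that
\begin{equation}\label{hyp}
B_{2r}(x_{0})\Subset B\qquad\text{and}\qquad|Du|\le M\ \text{ in }B_{2r}(x_{0}).
\end{equation}
For $0<\varrho\le r$, let $v$ be the $F$-replacement of $u$ in $B_{\varrho}(x_{0})$, with $F$ as in \eqref{defF}. Then
\begin{align}
\av{Du}{B_{r}(x_{0})}&\le cM^{1+\delta-\gamma/3},\label{start}\\
\av{Du-Dv}{B_{\varrho}(x_{0})}&\le cM^{1+\delta-\gamma/3}(\varrho/r)^{\theta}.\label{comp}
\end{align}
\end{lemma}

\begin{proof}
All balls $B_t$ are centered at $x_{0}$. Take $\eta\in C^{1}_{c}(B_{2\varrho})$ with $0\le\eta\le1$, $\eta=1$ on $B_{\varrho}$ and $|D\eta|\le2/\varrho$. By \eqref{stress} and \eqref{lam},
\begin{equation}\label{flux}
\int_{B}|\partial H(x,Du)||D\eta|\dx\le c\lambda(x_{0})M^{1+2\delta}\varrho^{n-1}.
\end{equation}

\emph{Step 1: energy.} Let $\varrho=r$ and test \eqref{vi} with $w=u+\eta(S-u)\ge u$. Using $\partial H(x,0)=0$, \eqref{low}, \eqref{lam} and \eqref{flux}, we get
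\begin{align*}
\frac{\lambda(x_{0})}{c}\int_{B_{r}}|Du|^{2}\dx&\le\int_{B}\eta\langle\partial H(x,Du),Du\rangle\dx\\
&\le\int_{B}(S-u)\langle\partial H(x,Du),D\eta\rangle\dx\le c\lambda(x_{0})M^{1+2\delta}r^{n-1}.
\end{align*}
So $\av{Du}{B_{r}}\le cM^{1+\delta}(rM)^{-1/2}$, which is \eqref{start} by \eqref{window}.

\emph{Step 2: comparison.} Let $P$ be the first order Taylor polynomial of $\psi$ at $x_{0}$, so that $|\psi-P|\le S\varrho^{1+\beta}$ in $B_{\varrho}$. Then $u\ge P-S\varrho^{1+\beta}$ in $B_{\varrho}$, and \eqref{affine} gives
\[
v\ge P-S\varrho^{1+\beta}\ge\psi-2S\varrho^{1+\beta}\qquad\text{in }B_{\varrho}.
\]
Extend $v$ by $u$ outside $B_{\varrho}$. The function $w=v+2S\varrho^{1+\beta}\eta$ is then admissible in \eqref{vi}, and \eqref{flux} yields
\begin{equation}\label{obst}
\int_{B_{\varrho}}\langle\partial H(x,Du),Du-Dv\rangle\dx\le c\lambda(x_{0})M^{1+2\delta}\varrho^{n+\beta}.
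\end{equation}
Since $|Du|\le M$, by \eqref{eigq} we have in $B_{\varrho}$
\begin{equation}\label{freeze}
|\partial F(Du)-\partial H(x,Du)|=|a(x_{0})-a(x)|\,|\partial(\ell_{s}^{q})(Du)|\le c\varrho^{\alpha}M^{q-1}.
\end{equation}
Set $E:=\av{Du-Dv}{B_{\varrho}}$. Uniform convexity of $F$ and \eqref{EL}, followed by \eqref{obst} and \eqref{freeze}, give
\[
\frac{\lambda(x_{0})}{c}E^{2}\le\frac{1}{|B_{\varrho}|}\int_{B_{\varrho}}\langle\partial F(Du),Du-Dv\rangle\dx\le c\varrho^{\alpha}M^{q-1}E+c\lambda(x_{0})M^{1+2\delta}\varrho^{\beta}.
\]
As $\lambda(x_{0})\ge M^{-1-\delta}$, Young's inequality leads to
\[
E\le cM^{1+\delta}\big(\varrho^{\alpha}M^{q-1}+\varrho^{\beta/2}M^{-1/2}\big).
\]
The first term in parentheses is at most $(\varrho/r)^{\alpha}M^{-\gamma/3}$ by \eqref{window}. The second is at most $(\varrho/r)^{\beta/2}M^{-\gamma/3}$, since $r\le1$ and $\gamma<1$. This proves \eqref{comp}.
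\end{proof}

\subsection{Lipschitz regularity}\label{lipschitz}
Assume \eqref{hyp}. Insert \eqref{param}, \eqref{start} and \eqref{comp} into Proposition \ref{tele} and sum the geometric series. Since $(n+2)\delta/2=\gamma/4$, we obtain
\[
|Du(x_{0})|\le\frac{M}{4}+cM^{n\delta/2}M^{1+\delta-\gamma/3}=\frac{M}{4}+cM^{1-\gamma/12}.
\]
Hence there is $M_{0}\equiv M_{0}(\data_{*})\ge1$ such that
\begin{equation}\label{half}
M\ge M_{0}\ \text{ and \eqref{hyp}}\quad\Longrightarrow\quad|Du(x_{0})|\le M/2.
\end{equation}
Now let $B_{d}(y)\Subset B$ and define
\[
M_{1}:=\max\{M_{0},(16/d)^{3}\},\qquad R_{0}:=d/2,\qquad R_{j}:=R_{j-1}+2(2^{j}M_{1})^{-1/3}.
\]
Then $R_{j}\le d/2+8M_{1}^{-1/3}\le d$ for all $j$. By \eqref{r} and \eqref{half}, for $j\ge1$,
\[
|Du|\le2^{j}M_{1}\ \text{ in }B_{R_{j}}(y)\quad\Longrightarrow\quad|Du|\le2^{j-1}M_{1}\ \text{ in }B_{R_{j-1}}(y).
\]
The premise holds for large $j$, because $Du$ is bounded on $B_{d}(y)$ by Section \ref{qual}. Descending to $j=1$, we conclude that
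\begin{equation}\label{lip}
\nr{Du}_{L^{\infty}(B_{d/2}(y))}\le M_{1}\le cd^{-3}.
\end{equation}

\subsection{Gradient H\"older continuity}\label{holder}
What remains is the usual Campanato argument. Constants may now depend on $d$ too. Fix $M=M_{1}$, so that $r=r(M_{1})\le d/16$. By \eqref{lip}, condition \eqref{hyp} holds at every $x_{0}\in B_{d/4}(y)$. For such a point, \eqref{eigL}, \eqref{eigq} and \eqref{param} show that the integrand \eqref{defF} satisfies
\[
c^{-1}\big(1+a(x_{0})\ell_{s}(z)^{q-2}\big)I\le\partial^{2}F(z)\le c\big(1+a(x_{0})\ell_{s}(z)^{q-2}\big)I\qquad\text{for all }z.
\]
So $A=\partial F$ meets the assumptions of Lemma \ref{lieb}, with $\nu\equiv\nu(\data_{*},d)$ and
\[
h(t):=t\,\frac{1+a(x_{0})\ell_{s}(t)^{q-2}}{1+a(x_{0})\ell_{s}(1)^{q-2}}.
\]
Indeed $q-1\le th'(t)/h(t)\le1$, and the denominator lies in $[1,1+S]$.

Let $v$ be the $F$-replacement of $u$ in $B_{\varrho}(x_{0})$, $\varrho\le r$. By \eqref{affine}, the function $(v(x_{0}+\varrho\,\cdot)-u(x_{0}))/\varrho$ is bounded by $M_{1}$ on $B_{1}$. Applying Lemma \ref{lieb} to it gives $|Dv-Dv(x_{0})|\le c(t/\varrho)^{\beta_{0}}$ in $B_{t}(x_{0})$ for $t\le\varrho/2$. Together with \eqref{comp},
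\[
\av{Du-(Du)_{B_{t}(x_{0})}}{B_{t}(x_{0})}\le\av{Du-Dv(x_{0})}{B_{t}(x_{0})}\le c\Big(\frac{\varrho}{t}\Big)^{n/2}\varrho^{\theta}+c\Big(\frac{t}{\varrho}\Big)^{\beta_{0}}.
\]
Choose $t=\varrho^{1+\theta/n}/2$. The right-hand side is then at most $ct^{\beta_{*}}$, where $\beta_{*}:=\theta\beta_{0}/(n+\theta)$. This holds for all $x_{0}\in B_{d/4}(y)$ and $0<t\le r^{1+\theta/n}/2$. Campanato's characterization of H\"older continuity and \eqref{lip} give $[Du]_{0,\beta_{*};B_{d/8}(y)}\le c$. Given $\tilde B\Subset B$, we take $d=\dist(\tilde B,\partial B)/2$ and let $y$ range over $\tilde B$. We have proved the following.

\begin{proposition}\label{apriori}
Let $u$ satisfy \eqref{vi} and \eqref{S} in the setting of this section. For every ball $\tilde B\Subset B$ we have $\nr{Du}_{L^{\infty}(\tilde B)}+[Du]_{0,\beta_{*};\tilde B}\le c$, where $c$ and $\beta_{*}\in(0,1)$ depend only on $\data_{*}$ and $\dist(\tilde B,\partial B)$.
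\end{proposition}

\section{Approximation and proof of Theorems \ref{t1}--\ref{t2}}\label{approx}

\subsection{Proof of Theorem \ref{t2}}
We return to the notation of Section \ref{lav}. By direct methods, $w\mapsto\int_{B}H_{\varepsilon}(x,Dw)\dx$ has a minimizer $u_{\varepsilon}$ among the functions $w\in w_{\varepsilon}+W^{1,2}_{0}(B)$ with $w\ge\psi_{\varepsilon}$. It solves \eqref{vi} with integrand $H_{\varepsilon}$ and obstacle $\psi_{\varepsilon}$.

Let $m:=\nr{u}_{L^{\infty}(2B)}$. Since $\psi_{\varepsilon}\le w_{\varepsilon}$ and $|w_{\varepsilon}|\le m$, the truncation $w=\max\{-m,\min\{u_{\varepsilon},m\}\}$ is admissible in \eqref{vi}. The vector $\partial H_{\varepsilon}(x,0)$ does not depend on $x$, so
\[
\int_{\{|u_{\varepsilon}|>m\}}\langle\partial H_{\varepsilon}(x,Du_{\varepsilon})-\partial H_{\varepsilon}(x,0),Du_{\varepsilon}\rangle\dx\le0.
\]
Strict convexity forces $D(u_{\varepsilon}-w)=0$, that is, $|u_{\varepsilon}|\le m$. Thus \eqref{S} holds for $(u_{\varepsilon},a_{\varepsilon},\psi_{\varepsilon})$ with $S:=m+2\nr{a}_{C^{0,\alpha}(2B)}+[D\psi]_{0,\beta;2B}$. Proposition \ref{apriori} gives
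\begin{equation}\label{unif}
\nr{Du_{\varepsilon}}_{L^{\infty}(\tilde B)}+[Du_{\varepsilon}]_{0,\beta_{*};\tilde B}\le c,
\end{equation}
with $c$ and $\beta_{*}$ depending only on $\data(2B)$ and $\dist(\tilde B,\partial B)$.

By $H\le H_{\varepsilon}$, the minimality of $u_{\varepsilon}$ and Lemma \ref{nolav},
\[
\limsup_{\varepsilon\to0}\mathcal{H}(u_{\varepsilon};B)\le\limsup_{\varepsilon\to0}\int_{B}H_{\varepsilon}(x,Dw_{\varepsilon})\dx\le\mathcal{H}(u;B).
\]
The integrand $L$ is superlinear by \eqref{assL} and \eqref{assg}, so the gradients $Du_{\varepsilon}$ are equi-integrable as $\varepsilon\to0$. Recall that $u_{\varepsilon}-w_{\varepsilon}\in W^{1,1}_{0}(B)$, that $w_{\varepsilon}\to u$ in $W^{1,1}(B)$, and that $\psi_{\varepsilon}\to\psi$ uniformly. Along a sequence $\varepsilon\to0$, therefore, $u_{\varepsilon}$ converges weakly in $W^{1,1}(B)$ to some $\bar u\in u+W^{1,1}_{0}(B)$ with $\bar u\ge\psi$. Lower semicontinuity gives $\mathcal{H}(\bar u;B)\le\mathcal{H}(u;B)$. If $\bar u\ne u$, then by strict convexity the competitor $(u+\bar u)/2$ would have less energy than $u$. Hence $\bar u=u$, and \eqref{main} follows from \eqref{unif} and the Arzel\`a--Ascoli theorem. \qed

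\subsection{Proof of Theorem \ref{t1}}
At $|z|=t>0$, the Hessian of $L(z)=|z|\log(1+|z|)$ has eigenvalues
\[
\frac{1}{1+t}+\frac{1}{(1+t)^{2}}\qquad\text{and}\qquad\frac{1}{1+t}+\frac{\log(1+t)}{t}.
\]
So \eqref{assL} and \eqref{assg} hold with $\mu=1$ and $g(t)=\log(1+t)$. Choose an open set $\Omega'$ with $2B\Subset\Omega'\Subset\Omega$. In $\Omega'$, the function $u$ is a constrained local minimizer for the constant obstacle $\psi\equiv-\nr{u}_{L^{\infty}(\Omega')}$, for which $D\psi=0$. Theorem \ref{t2} with $s=0$ and $\beta=1$ gives the result. \qed

\begin{thebibliography}{99}

\bibitem{ant} C.~A. Antonini, Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type. arXiv:2601.07140 (2026).

\bibitem{bds} A.~Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals. \emph{Calc. Var. Partial Differential Equations} 59 (2020), 180.

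\bibitem{bcm} P. Baroni, M. Colombo, G. Mingione, Regularity for general functionals with double phase. \emph{Calc. Var. Partial Differential Equations} 57 (2018), 62.

\bibitem{bm} L. Beck, G. Mingione, Lipschitz bounds and nonuniform ellipticity. \emph{Comm. Pure Appl. Math.} 73 (2020), 944--1034.

\bibitem{bgs} M. Bul\'{\i}\v{c}ek, P. Gwiazda, J. Skrzeczkowski, On a range of exponents for absence of Lavrentiev phenomenon for double phase functionals. \emph{Arch. Ration. Mech. Anal.} 246 (2022), 209--240.

\bibitem{cf} M. Colombo, A. Figalli, Regularity results for very degenerate elliptic equations. \emph{J. Math. Pures Appl.} 101 (2014), 94--117.

\bibitem{cm} M. Colombo, G. Mingione, Bounded minimisers of double phase variational integrals. \emph{Arch. Ration. Mech. Anal.} 218 (2015), 219--273.

\bibitem{survey} C. De Filippis, $\mu$-ellipticity and nonautonomous integrals. arXiv:2510.02477 (2025).

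\bibitem{ddh} C. De Filippis, F. De Filippis, P. H\"ast\"o, Intrinsic Schauder estimates at nearly linear growth. arXiv:2606.01359 (2026).

\bibitem{ddp} C. De Filippis, F. De Filippis, M. Piccinini, Bounded minimizers of double phase problems at nearly linear growth. \emph{J. Eur. Math. Soc.}; arXiv:2411.14325 (2024).

\bibitem{dm1} C. De Filippis, G. Mingione, Nonuniformly elliptic Schauder theory. \emph{Invent. Math.} 234 (2023), 1109--1196.

\bibitem{dm2} C. De Filippis, G. Mingione, Regularity for double phase problems at nearly linear growth. \emph{Arch. Ration. Mech. Anal.} 247 (2023), 85.

\bibitem{dm3} C. De Filippis, G. Mingione, The sharp growth rate in nonuniformly elliptic Schauder theory. \emph{Duke Math. J.} 174 (2025); arXiv:2401.07160.

\bibitem{dum} F. Duzaar, G. Mingione, Gradient estimates via non-linear potentials. \emph{Amer. J. Math.} 133 (2011), 1093--1149.

\bibitem{elm} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.

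\bibitem{fm} M. Fuchs, G. Mingione, Full $C^{1,\alpha}$-regularity for free and constrained local minimizers of elliptic variational integrals with nearly linear growth. \emph{Manuscripta Math.} 102 (2000), 227--250.

\bibitem{km} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{lie} G.~M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. \emph{Comm. Partial Differential Equations} 16 (1991), 311--361.

\bibitem{min} G. Mingione, Gradient potential estimates. \emph{J. Eur. Math. Soc.} 13 (2011), 459--486.

\bibitem{tru} N.~S. Trudinger, On the regularity of generalized solutions of linear, non-uniformly elliptic equations. \emph{Arch. Ration. Mech. Anal.} 42 (1971), 50--62.

\bibitem{tw} N.~S. Trudinger, X.-J. Wang, On the weak continuity of elliptic operators and applications to potential theory. \emph{Amer. J. Math.} 124 (2002), 369--410.

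\bibitem{wang} X.-J. Wang, Schauder estimates for elliptic and parabolic equations. \emph{Chinese Ann. Math. Ser. B} 27 (2006), 637--642.

\end{thebibliography}

\end{document}
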